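\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\bH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\form}[1]{\langle #1\rangle}

\begin{document}

\title{Arithmetic Right-Angled Polytopes in Dimensions Five and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A right-angled hyperbolic polytope of finite volume is a fundamental domain for a reflection group. Which arithmetic lattices arise in this way, up to commensurability? We answer this in every dimension $n\geq5$. There are exactly eight classes: four in dimension $5$, one in dimension $6$, two in dimension $7$, and one in dimension $8$. All of them are represented by slices of a single seed, the $8$-dimensional polytope of Potyagailo and Vinberg.
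\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivating Question}

A convex polytope $\cP\subseteq\bH^n$ is \emph{right-angled} if each of its dihedral angles is $\pi/2$. Our polytopes always have finite volume, and may have both finite and ideal vertices. The reflections in the facets of $\cP$ generate a lattice $\Gamma(\cP)$, and we transfer the words \emph{arithmetic} and \emph{commensurable} from these lattices to the polytopes.

Right-angled polytopes are among the few tools for handling a high-dimensional lattice explicitly. They were used to prove subgroup separability for the Bianchi groups \cite{ALR}, and to build hyperbolic $6$-manifolds of least volume \cite{ERT} and $5$-manifolds that fiber over the circle \cite{IMM}. One would like to know which arithmetic groups such methods can reach.

\begin{question}\label{Main}
Which commensurability classes of arithmetic lattices in $\operatorname{Isom}(\bH^n)$ contain the reflection group of a right-angled polytope?
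\end{question}

The number of such classes is finite for $n\geq 3$, by the finiteness theorem for maximal arithmetic reflection groups \cite{ABSW,Nikulin}, but that theorem does not list them. Allcock, Devlin, Felikson, Kontorovich and Whitehead \cite{ADFKW} found the list for \emph{ideal} right-angled polyhedra in $\bH^3$: it has three members. We answer Question~\ref{Main} for all $n\geq5$, with no assumption on the vertices.

\subsection{The Potyagailo--Vinberg Polytope and its Slices}\label{Slices}

Let $\varepsilon_0,\dots,\varepsilon_8$ be the standard basis of $\Z^{8,1}$, with $\varepsilon_0\cdot\varepsilon_0=-1$, and put $\omega=3\varepsilon_0-\varepsilon_1-\dots-\varepsilon_8$. There are $240$ vectors $e\in\Z^{8,1}$ with $e\cdot e=1$ and $e\cdot\omega=-1$. They are the outward normals of a right-angled polytope $\cP^8\subseteq\bH^8$; see \cite{PV,ERT}. This polytope is invariant under permutations of $\varepsilon_1,\dots,\varepsilon_8$. Its face orthogonal to $\varepsilon_{k+1},\dots,\varepsilon_8$ is denoted $\cP^k$.

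Let $m_1,\dots,m_n$ be positive integers with sum $k\leq8$, and divide the coordinates $1,\dots,k$ into blocks of these sizes. The \emph{slice} $\cS(m_1,\dots,m_n)$ is the set of points of $\cP^k$ whose coordinates are constant on each block. It is an $n$-dimensional polytope, cut out of $\cP^k$ by hyperplanes of symmetry.

\subsection{Results}

Write $q_{n,d}=-x_0^2+x_1^2+\dots+x_{n-1}^2+d\,x_n^2$.

\begin{theorem}\label{Classes}
Let $n\geq5$, and let $\cP\subseteq\bH^n$ be an arithmetic right-angled polytope. Then $\Gamma(\cP)$ is commensurable with $O(q_{n,d},\Z)$ for exactly one of the following pairs $(n,d)$:
\begin{enumerate}
\item $n=5$ and $d\in\{1,2,3,6\}$;
\item $n=6$ and $d=1$;
\item $n=7$ and $d\in\{1,2\}$;
\item $n=8$ and $d=1$.
\end{enumerate}
\end{theorem}

All eight cases occur, and they come from one source.

\begin{theorem}\label{Seed}
Every slice of dimension at least $2$ is an arithmetic right-angled polytope. Every arithmetic right-angled polytope of dimension at least $5$ is commensurable with exactly one of
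\[
\cP^5,\quad \cS(1,1,1,1,2),\quad \cS(1,1,1,1,3),\quad \cS(1,1,1,2,3),\quad
\cP^6,\quad \cP^7,\quad \cS(1,1,1,1,1,1,2),\quad \cP^8 .
\]
\end{theorem}

Potyagailo and Vinberg \cite{PV} supplied the examples with $d=1$. Kolpakov \cite{Kolpakov} recently proved that right-angled polytopes, arithmetic or not, exist only for $n\leq8$. In work on fibered $7$-manifolds, Guo \cite{Guo} used the determinants $-1$ and $-2$ to obtain infinitely many commensurability classes of right-angled $5$-polytopes. So arithmeticity cannot be dropped from our theorems, and we claim no novelty for the existence of examples with $d=2$. We have not found the right-angled $5$-polytopes with $d=3$ or $6$ in the literature. The main new assertion is that the list is complete.

\subsection{Application to Reflective Quadratic Forms}

The group $O(-px_0^2+x_1^2+\dots+x_n^2,\Z)$ has a finite-index reflection subgroup when $p=3$ and $n\leq13$ \cite{McLeod}, and when $p=5$ and $n\leq8$ \cite{Mark}. One might hope to remove the acute angles by passing to a subgroup, as one can for $p=1$ and $n\leq 8$. For odd $n$ the determinant modulo squares is a commensurability invariant, so Theorem~\ref{Classes} gives the following.

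\begin{corollary}
For $(p,n)=(5,5)$, $(3,7)$ and $(5,7)$, the above group is commensurable with the reflection group of a Coxeter polytope, but not with that of any right-angled polytope. \qed
\end{corollary}

\subsection{Outline of the Proofs}

Our argument is similar in outline to that of \cite{ADFKW}. There, arithmeticity reduces an infinite family of polyhedra to a finite list of candidates. Candidates are then eliminated by asking which vertices and which polygons could appear on the boundary of a right-angled polyhedron, and the survivors are realized by explicit seeds.

The finite list in \cite{ADFKW} is the Scharlau--Walhorn classification, which concerns dimension $3$. We make our own list, using the farthest-facet projection introduced by Kolpakov \cite{Kolpakov}. He applies it three times and then counts facets. We continue down to dimension $2$, and keep track of the distance to every facet chosen on the way.

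In Section~\ref{Faces} we show that the resulting polygon is a triangle or a quadrilateral of a specific kind. The quadratic form of $\cP$ is determined by this polygon and by one squarefree integer for each $3$-dimensional face containing it. In Section~\ref{Vertices} we examine the ideal vertices of the triangle, and find that these integers lie in $\{1,2,3,5,10,14\}$ and must be small on average. Section~\ref{Stubborn} eliminates $5$, $10$ and $14$ by following edges away from the triangle. The quadrilateral, which can occur only for $n=5$, is treated in Section~\ref{Quad}. In Section~\ref{Construct} we construct the examples and finish the proofs. No step needs a computer.

\section{Terminology, Notation, and Background}

\subsection{Right-Angled Polytopes}

We use the hyperboloid model in $\R^{n,1}$. A facet is identified with its outward unit normal $e$, so that $\cP$ is defined by the inequalities $z\cdot e\leq0$. A finite vertex is identified with its position vector $u$, where $u\cdot u=-1$. We need the following standard facts \cite{Vinberg85,PV}.

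\begin{itemize}
\item[(R1)] Distinct facets satisfy $e\cdot e'=0$ or $e\cdot e'\leq-1$.
\item[(R2)] The faces of codimension $k$, other than ideal vertices, correspond to the sets of $k$ mutually orthogonal facets. A face of dimension at least $2$ is again a right-angled polytope. Its facets are given by the facets of $\cP$ orthogonal to these $k$.
\item[(R3)] The link of an ideal vertex is a Euclidean box. Each facet $f$ through the vertex has an opposite facet $r$, and $f+r$ is a null vector representing the vertex.
\end{itemize}

\subsection{Arithmeticity}\label{Arith}

Suppose that $\cP$ is noncompact. By Vinberg's criterion \cite{Vinberg67}, it is arithmetic if and only if all cyclic products of the numbers $2e\cdot e'$ are integers. Assume this, and fix a base facet $e_0$. The vectors
\[
(2e_0\cdot e_1)(2e_1\cdot e_2)\cdots(2e_{k-1}\cdot e_k)\,e_k \qquad(k\geq0,\ e_i\text{ facets})
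\]
span a rational quadratic space $V$ with $V\otimes\R=\R^{n,1}$, and $\Gamma(\cP)$ is commensurable with the integral orthogonal group of $V$. Two rational forms of signature $(n,1)$ have commensurable integral orthogonal groups if and only if they are \emph{similar}, that is, isometric after rescaling by a rational number \cite[2.6]{GPS}.

We say that a nonzero vector $w$ has \emph{class} $\cl(w)=m$ if $m$ is a squarefree positive integer and $\sqrt m\,w\in V$. Every facet has a class, because the Gram matrix of $\cP$ is indecomposable. So does every finite vertex, since it spans the orthogonal complement of $n$ facets. Write $a\sim b$ if $a/b$ is the square of a rational number. Then:

\begin{itemize}
\item[(A1)] For all facets $e,e'$ we have $4(e\cdot e')^2\in\Z$. If $e\cdot e'$ is rational, then $2e\cdot e'\in\Z$.
\item[(A2)] If $w$ and $w'$ have classes and $w\cdot w'\neq0$, then $\cl(w)\cl(w')\sim(w\cdot w')^2$.
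\end{itemize}

If $u$ is a finite vertex lying on the facets $w_1,\dots,w_n$, then $V$ is the diagonal form
\begin{equation}\label{Diag}
V\cong\form{-\cl(u),\cl(w_1),\dots,\cl(w_n)} .
\end{equation}
We will use the following isometries over $\Q$, valid for all positive integers $m$:
\begin{equation}\label{Isos}
\form{-m,m}\cong\form{-1,1},\qquad \form{2,2}\cong\form{1,1},\qquad \form{m,m,m,m}\cong\form{1,1,1,1}.
\end{equation}

\section{Potential Faces: the Farthest Polygon}\label{Faces}

Let $\cP$ be a right-angled polytope of dimension $n\geq5$, and put $N=n-2\geq3$. Fix an interior point $x$, and define the \emph{height} of a vector $w$ by $h(w)=-x\cdot w$. The height of a facet is the hyperbolic sine of its distance from $x$, and in particular is positive.

Choose facets $f_1,\dots,f_N$ in turn, so that $f_j$ has the greatest height among the facets orthogonal to $f_1,\dots,f_{j-1}$. This is possible by (R2). These facets meet in a polygon $\Pi$. Put $\lambda_j=h(f_j)$, and let $\lambda$ be the greatest height of a side of $\Pi$.

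The facets $f_i$ with $i\neq j$ meet in a $3$-dimensional face $W_j$, which we call the $j$th \emph{wing} of $\Pi$. Every facet of $W_j$ is orthogonal to $f_1,\dots,f_{j-1}$. Therefore
\begin{equation}\label{Wing}
\text{every facet of $W_j$ has height at most $\lambda_j$.}
\end{equation}
In particular $\lambda\leq\lambda_j$ for every $j$.

The projection of $x$ to the linear span of $\Pi$ is $y=x+\sum\lambda_jf_j$. For $w$ in that span we have $h(w)=-y\cdot w$, so $y$ represents an interior point of $\Pi$. Put $\kappa=-y\cdot y$. Then $\kappa=1+\sum\lambda_j^2$, and since $N\geq3$,
\begin{equation}\label{Budget}
\kappa>\sum_{i=1}^N\lambda_i^2\geq\lambda_j^2+2\lambda^2\geq3\lambda^2\qquad\text{for each }j.
\end{equation}
If two sides $e,e'$ of $\Pi$ meet at a finite vertex $u$, then $y=h(u)u-h(e)e-h(e')e'$, and so
\begin{equation}\label{Pyth}
\kappa=h(u)^2-h(e)^2-h(e')^2 .
\end{equation}

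\begin{prop}\label{Polygon}
The polygon $\Pi$ is either a triangle with one right angle and two ideal vertices, or a quadrilateral with three right angles and one ideal vertex.
\end{prop}

\begin{proof}
For a side $e$, define $\theta_e$ by $\tan\theta_e=h(e)/\sqrt\kappa$. By \eqref{Budget}, $0<\theta_e<30^\circ$. We can write
\[
e=\tan\theta_e\,\frac{y}{\sqrt\kappa}+\sec\theta_e\,\xi_e ,
\]
where $\xi_e$ is the unit tangent vector at $y/\sqrt\kappa$ along the perpendicular to $e$. So the angle $\phi$ between the perpendiculars to two sides $e,e'$ satisfies
\[
\cos\phi=(e\cdot e')\cos\theta_e\cos\theta_{e'}+\sin\theta_e\sin\theta_{e'} .
\]
If the sides meet at a right angle, then $\cos\phi<1/4$, so $\phi>75^\circ$. If they meet at an ideal vertex, then $\cos\phi=-\cos(\theta_e+\theta_{e'})$, so $\phi>120^\circ$.

Since $\Pi$ has no obtuse angles, the perpendiculars end on the sides, and the angles $\phi$ for consecutive sides add up to $360^\circ$. If $\Pi$ has $\alpha$ finite and $\beta$ ideal vertices, it follows that $75\alpha+120\beta<360$. Positivity of the area gives $\alpha+2\beta\geq5$. The only solutions are $(\alpha,\beta)=(1,2)$ and $(3,1)$.
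\end{proof}

In particular $\cP$ is noncompact, so Section~\ref{Arith} applies. From now until Section~\ref{Construct} we assume that $\cP$ is arithmetic, and we write $m_j=\cl(f_j)$. By \eqref{Diag}, our task is to find the numbers $m_j$.

\section{Potential Vertices: a Finite List}\label{Vertices}

We start with finite vertices. An edge leaving such a vertex must either be long or end on a high facet, and arithmeticity restricts its length.

\begin{lemma}\label{Edge}
Let $u$ be a finite vertex of $\cP$, let $f$ be a facet through $u$, and let $E$ be the edge at $u$ that does not lie in $f$.
\begin{enumerate}
\item If $\cl(u)\neq\cl(f)$, then the other end of $E$ is a finite vertex.
\item Suppose that the other end is a finite vertex $u'$, and let $g$ be the facet through $u'$ that does not contain $E$. Then
\[
u'=tu-sf,\qquad g=su-tf,\qquad\text{where }t>1\text{ and }s=\sqrt{t^2-1}.
\]
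The number $T=4t^2$ is an integer, and $T(T-4)\sim\cl(u)\cl(f)$.
\item If moreover $h(g)\leq h(f)$, then $h(u)^2/h(f)^2\leq(t+1)/(t-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge lies in the span of $u$ and $f$. If its other end is ideal, then it is represented by $u-f$. By (R3), some multiple $\rho(u-f)$ with $\rho\neq0$ lies in $V$. This vector has product $-\rho$ with both $u$ and $f$, so $\cl(u)=\cl(f)$ by (A2). This proves (1).

In (2), $g$ is orthogonal to the $n-1$ facets containing $E$, so it lies in the same span. It is also orthogonal to $u'$ and has $g\cdot u<0$, which gives the formula. Since $g\cdot f=-t$, (A1) shows that $T\in\Z$. By (A2) we have $\cl(f)t^2\sim\cl(g)\sim\cl(u)s^2$, and $T(T-4)=16t^2s^2$.

In (3) the hypothesis reads $s\,h(u)\leq(t+1)h(f)$, and we square this.
\end{proof}

For the rest of this section and the next, $\Pi$ is the triangle. Let $u$ be its finite vertex, $e_1$ and $e_2$ the sides through $u$, and $e_3$ the hypotenuse. Then $e_3=u-e_1-e_2$, and the ideal vertices are represented by
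\[
v_1=u-e_1=e_2+e_3,\qquad v_2=u-e_2=e_1+e_3 .
\]
We have $v_1\cdot v_2=v_i\cdot u=v_i\cdot e_i=-1$ and $v_1\cdot e_2=v_2\cdot e_1=v_i\cdot e_3=0$ for $i=1,2$. Take $e_3$ as the base facet. Then all these vectors have class $1$, and
\begin{equation}\label{TriForm}
V\cong\form{-1,1,1,m_1,\dots,m_N}.
\end{equation}
Put $h_i=h(e_i)$, $a_i=h(v_i)$ and $b=h(u)$. Thus $a_1=h_2+h_3$, $a_2=h_1+h_3$ and $b=h_1+h_2+h_3$. By \eqref{Pyth},
\begin{equation}\label{TriKappa}
\kappa=b^2-h_1^2-h_2^2=2a_1a_2-h_3^2 .
\end{equation}

Now fix $j$ and write $f=f_j$. By (R3), the facet opposite $f$ at $v_i$ has the form
\[
r_i=c_iv_i-f,\qquad c_i>0 .
\]
It is a facet of $W_j$, so \eqref{Wing} gives
\begin{equation}\label{ca}
c_ia_i\leq2\lambda_j .
\end{equation}
Put $C_i=4c_i^2$ and $p_j=c_1c_2$. We have $r_i\cdot f=-1$, $r_i\cdot e_i=-c_i$ and $r_1\cdot r_2=1-p_j$. So $r_1$ and $r_2$ both have class $m_j$, and (R1), (A1) and (A2) give
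\begin{equation}\label{Integral}
C_i\in\Z,\quad C_i\geq4,\quad C_i\sim m_j;\qquad 2p_j\in\Z,\quad p_j=1\ \text{ or }\ p_j\geq2 .
\end{equation}

The next proposition bounds all the wings at once.

\begin{prop}\label{Sum}
For each $k$ we have $\sum_{j\neq k}p_j<6$. In particular, $p_j<5$ for every $j$.
\end{prop}

\begin{proof}
Since $a_1a_2\leq(\lambda+h_3)^2\leq2\lambda^2+2h_3^2$, equation \eqref{TriKappa} gives $\kappa\leq\frac32a_1a_2+\lambda^2$. As $\lambda\leq\lambda_k$, it follows from \eqref{Budget} that $\sum_{j\neq k}\lambda_j^2<\frac32a_1a_2$. On the other hand, \eqref{ca} gives $\lambda_j^2\geq\frac14p_ja_1a_2$. The last statement holds because $N\geq3$ and all $p_j\geq1$.
\end{proof}

When studying a single wing $W_j$, we divide all heights by $\lambda_j$, and $\kappa$ by $\lambda_j^2$. Then $h(f)=1$, all facets of $W_j$ have height at most $1$, and \eqref{Budget} gives $\kappa-2\lambda^2>1$.

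\begin{lemma}\label{Lower}
With this normalization, for $i=1,2$,
\[
a_i>\frac{\sqrt3}{2},\qquad b>\frac{3}{\sqrt5},\qquad b+a_i>\sqrt5 .
\]
\end{lemma}

\begin{proof}
By symmetry, each bound needs to be checked for only one value of $i$. Put $\sigma=\lambda+h_3$. Then $a_2\leq\sigma$, and $2\lambda^2+h_3^2\geq\frac32(\lambda^2+h_3^2)\geq\frac34\sigma^2$. Hence
\[
1<\kappa-2\lambda^2\leq2a_1\sigma-\tfrac34\sigma^2\leq\tfrac43a_1^2 .
\]
Next, $2\lambda^2\geq\frac13(h_1^2+h_2^2)+\frac43h_3^2$, so
\[
1<\kappa-2\lambda^2\leq b^2-\tfrac43(h_1^2+h_2^2+h_3^2)\leq\tfrac59b^2 .
\]
Finally $\kappa-h_2^2-h_3^2>1$, and expanding both sides shows that
\[
(b+a_2)^2-5(\kappa-h_2^2-h_3^2)=3(h_1-h_2)^2+3(h_2-h_3)^2+(h_1-h_3)^2\geq0 .\qedhere
\]
\end{proof}

\begin{prop}\label{List}
Up to exchanging $v_1$ and $v_2$, each wing of the triangle appears in the following table.
\[
\begin{array}{c|c|c}
m_j&(C_1,C_2)&p_j\\ \hline
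1&(4,4),\ (4,16),\ (9,16),\ (16,16)&1,\ 2,\ 3,\ 4\\
2&(8,8),\ (8,18),\ (18,18)&2,\ 3,\ 9/2\\
3&(12,12)&3\\
5&(5,20)&5/2\\
10&(10,10)&5/2\\
14&(14,14)&7/2
\end{array}
\]
\end{prop}

\begin{proof}
By \eqref{ca} and Lemma~\ref{Lower} we have $c_i<4/\sqrt3$, so $4\leq C_i\leq21$. By \eqref{Integral} and Proposition~\ref{Sum}, the product $C_1C_2=16p_j^2$ is one of $16$, $64$, $100$, $144$, $196$, $256$, $324$. The table lists all factorizations in the permitted range.
\end{proof}

\section{Three Stubborn Classes}\label{Stubborn}

The classes $5$, $10$ and $14$ pass the tests at the ideal vertices. To eliminate them we follow the boundary of the wing one step further. We keep the notation and the normalization of Section~\ref{Vertices}.

Suppose first that $m_j=5$ or $10$. Apply Lemma~\ref{Edge} to $u$ and $f$. The edge ends at a finite vertex $u'=tu-sf$, on a facet $g=su-tf$ of $W_j$. Since $b^2>9/5$, part (3) of that lemma gives $t<7/2$, so $T\leq48$. The condition $T(T-4)\sim m_j$ is the Pell equation $(T-2)^2-m_jk^2=4$. Its solutions with $T>4$ begin
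\begin{equation}\label{Pell}
T=5,\ 9,\ 20,\ 49,\dots\quad(m_j=5),\qquad\qquad T=40,\ 1444,\dots\quad(m_j=10).
\end{equation}
The vertex $u'$ lies on $e_1$ and $e_2$. The three edges of $W_j$ at $u'$ lead to facets of $W_j$, which must have height at most $1$.

\begin{prop}\label{No10}
No wing of the triangle has $m_j=10$.
\end{prop}

\begin{proof}
We must have $T=40$, so $u'=\sqrt{10}\,u-3f$, which has class $10$. Apply Lemma~\ref{Edge} to $u'$ and $e_1$. We obtain a facet $g'=s'u'-t'e_1$ of $W_j$, and $4t'^2\geq40$ by \eqref{Pell}. Thus $s'\geq3$ and $t'/s'\leq\sqrt{10}/3$. By Lemma~\ref{Lower},
\[
3h(u')-\sqrt{10}\,h_1=\sqrt{10}\,(2b+a_1)-9>8\sqrt2-9>1 .
\]
Hence $h(g')\geq\frac{s'}{3}\bigl(3h(u')-\sqrt{10}\,h_1\bigr)>1$, a contradiction.
\end{proof}

\begin{prop}\label{No5}
No wing of the triangle has $m_j=5$.
\end{prop}

\begin{proof}
We may assume that $c_1=\sqrt5/2$. The product $g\cdot r_1=t-sc_1$ equals $\sqrt5/4$ if $T=5$, and $1/4$ if $T=9$. Both values violate (R1). So $T=20$ and $u'=\sqrt5\,u-2f$, which has class $5$.

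Apply Lemma~\ref{Edge} to $u'$ and $e_2$ to obtain a facet $g'=s'u'-t'e_2$ of $W_j$. Since $u'\cdot r_1=-1/2$ and $e_2\cdot r_1=0$, we have $g'\cdot r_1=-s'/2$. By (R1), $s'\geq2$, and so $t'/s'\leq\sqrt5/2$. By Lemma~\ref{Lower},
\[
2h(u')-\sqrt5\,h_2=\sqrt5\,(b+a_2)-4>1 .
\]
Hence $h(g')\geq\frac{s'}{2}\bigl(2h(u')-\sqrt5\,h_2\bigr)>1$, a contradiction.
\end{proof}

For the last class we look across the hypotenuse instead.

\begin{prop}\label{No14}
No wing of the triangle has $m_j=14$.
\end{prop}

\begin{proof}
Here $c_1=c_2=c$, where $c^2=7/2$. The face of $W_j$ that lies in $e_3$ is a polygon with consecutive sides $r_1,f,r_2$, and its linear span has the basis $v_1,v_2,f$. Let
\[
k_1=\alpha v_1+\beta v_2-\tau f
\]
be the side adjacent to $r_1$ other than $f$. Its products with $e_1$, $e_2$ and $f$ are $-\alpha$, $-\beta$ and $-\tau$. So $\alpha,\beta,\tau\geq0$, and $4\alpha^2$, $4\beta^2$, $4\tau^2$ are integers. We also have $\tau^2-2\alpha\beta=1$, and $k_1\cdot r_1=\tau-c\beta$ is either $-1$ or $0$.

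Suppose that $k_1\cdot r_1=-1$. Then $\beta=(\tau+1)/c$ and $\alpha=c(\tau-1)/2$. The facets $k_1$, $r_1$ and $f$ have the same class, so $2\tau\in\Z$. Integrality of $4\alpha^2=\frac72(\tau-1)^2$ shows that $\tau$ is an odd integer. Integrality of $4\beta^2=\frac87(\tau+1)^2$ then gives $7\mid\tau+1$, so $\tau\geq13$. It follows that $\alpha+\beta>1.4\,\tau$, and by Lemma~\ref{Lower},
\[
h(k_1)=\alpha a_1+\beta a_2-\tau>0.2\,\tau>1 .
\]
This is impossible for a facet of $W_j$.

Therefore $k_1\cdot r_1=0$, so $\beta=\tau/c$ and $\alpha=c(\tau^2-1)/(2\tau)$. Integrality of $4\tau^2$ and $4\beta^2$ shows that $4\tau^2=7l$ for a positive integer $l$. Then $4\alpha^2=(7l-4)^2/(8l)$. This can be an integer only if $l$ divides $16$, and of the five divisors only $l=4$ works. So
\[
k_1=\tfrac{3}{\sqrt2}\,v_1+\sqrt2\,v_2-\sqrt7\,f .
\]
By symmetry, $k_2=\sqrt2\,v_1+\frac{3}{\sqrt2}\,v_2-\sqrt7\,f$ is also a facet. But $k_1\cdot k_2=7-\frac92-2=\frac12$, which contradicts (R1).
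\end{proof}

In the three remaining rows of Proposition~\ref{List} we have $m_j\leq p_j$. Proposition~\ref{Sum} now completes the analysis of the triangle.

\begin{corollary}\label{Triangle}
If $\Pi$ is the triangle, then $m_j\in\{1,2,3\}$ for every $j$, and $\sum_{j\neq k}m_j\leq5$ for every $k$. \qed
\end{corollary}

\section{The Quadrilateral}\label{Quad}

Now let $\Pi$ be the quadrilateral of Proposition~\ref{Polygon}. We return to unnormalized heights.

\begin{prop}\label{Quadrilateral}
In this case $n=5$ and $V\cong\form{-1,1,2,m_1,m_2,m_3}$. At most one of the $m_j$ lies outside $\{1,2\}$, and if there is one, it equals $3$ or $6$.
\end{prop}

\begin{proof}
We first determine the shape of $\Pi$. Let $u$ be the vertex opposite the ideal one, and let $e_1,e_2$ be the sides through $u$. Put $h_i=h(e_i)$, and label the sides so that $h_1\leq h_2$. By Lemma~\ref{Edge}, the other two sides are $d_i=s_iu-t_ie_i$. They meet at infinity, so $s_1s_2=1$. Thus the integers $T_i=4t_i^2$ satisfy $(T_1-4)(T_2-4)=16$. By \eqref{Budget} and \eqref{Pyth},
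\[
3\lambda^2<\kappa\leq h(u)^2-h_i^2=\frac{h(d_i)^2+2t_ih(d_i)h_i+h_i^2}{t_i^2-1}\leq\frac{2\lambda^2}{t_i-1}.
\]
So $t_i<5/3$ and $T_i\leq11$. This forces $T_1=T_2=8$, that is, $d_i=u-\sqrt2\,e_i$.

Take $e_1$ as the base facet. By (A2), $e_1$ and $e_2$ have class $1$, while $d_1$, $d_2$ and $u$ have class $2$. The vertex $u_1=\sqrt2\,u-e_1$, where $d_1$ meets $e_2$, has class $1$. Applying \eqref{Diag} at $u_1$ gives $V\cong\form{-1,1,2,m_1,\dots,m_N}$.

Next we estimate heights. Put $\delta=h(d_1)$, so that $h(u)=\delta+\sqrt2\,h_1$. Then
\begin{equation}\label{QuadKappa}
\kappa\leq h(u)^2-2h_1^2=\delta^2+2\sqrt2\,\delta h_1\leq\lambda^2+2\sqrt2\,\lambda\min(\delta,h_1).
\end{equation}
In particular $\kappa<4\lambda^2$. Since $\kappa>N\lambda^2$, we get $N=3$ and $n=5$. Inequality \eqref{QuadKappa} also shows that $\delta$, $h_1$ and $h_2$ are all at least $(\kappa-\lambda^2)/(2\sqrt2\,\lambda)$. Substituting this in \eqref{Pyth}, at $u$ and at $u_1$, gives
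\[
h(u),\ h(u_1)\ \geq\ B:=\frac{\kappa+\lambda^2}{2\lambda}.
\]
By \eqref{Budget}, $B>(\lambda_j^2+3\lambda^2)/(2\lambda)\geq\sqrt3\,\lambda_j$ for every $j$.

Suppose that $m_j\notin\{1,2\}$. Apply Lemma~\ref{Edge} with $f=f_j$, at both $u$ and $u_1$. Both edges end at finite vertices. By \eqref{Wing} and part (3) of the lemma, both have $t<2$, so $5\leq T\leq15$. In this range the squarefree part of $T(T-4)$ is as follows.
\[
\begin{array}{c|ccccccccccc}
T&5&6&7&8&9&10&11&12&13&14&15\\ \hline
T(T-4)\sim&5&3&21&2&5&15&77&6&13&35&165
\end{array}
\]
The squarefree parts of $2m_j$ and of $m_j$ must both occur in the second row. One of them is even, and it is not $2$, so it is $6$. Hence $m_j\in\{3,6\}$, and one of the two edges has $T=12$. For that edge $(t+1)/(t-1)=2+\sqrt3<4$, so part (3) of Lemma~\ref{Edge} gives $\lambda_j^2>B^2/4$.

If this happened for two values of $j$, then \eqref{Budget} would give $\kappa>B^2/2+\lambda^2$. This rearranges to $(\kappa-3\lambda^2)^2<0$, which is absurd.
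\end{proof}

\section{Constructing Right-Angled Polytopes}\label{Construct}

It remains to realize the surviving forms. Two of the seeds in \cite[Section 7]{ADFKW} are obtained by cutting a symmetric polyhedron along planes of symmetry. We keep the cross-section instead of the pieces. The argument below is a geometric version of the familiar folding of a Coxeter group by diagram automorphisms \cite{Muhlherr}.

\begin{prop}\label{Slice}
For $n\geq2$, the slice $\cS(m_1,\dots,m_n)$ is a right-angled polytope of finite volume. Its reflection group has finite index in the integral orthogonal group of $\form{-1,m_1,\dots,m_n}$.
\end{prop}

\begin{proof}
Let $G$ be the group of permutations of the coordinates that preserve each block. It acts on $\cP^k$, whose facets are unit vectors of $\Z^{k,1}$. Let $U$ be its fixed subspace. The lattice $U\cap\Z^{k,1}$ is $\form{-1,m_1,\dots,m_n}$. Averaging an interior point over $G$ shows that $U$ meets the interior of $\cP^k$. The slice $\cP^k\cap U$ has finite volume, because its closure meets the sphere at infinity in finitely many points.

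For a $G$-orbit $O$ of facets, put $\sigma_O=\sum_{e\in O}e$. If $z\in U$ and $e\in O$, then $z\cdot e=z\cdot\sigma_O/|O|$. So the slice is defined by the inequalities $z\cdot\sigma_O\leq0$.

Suppose that two members of $O$ are not orthogonal. By transitivity and (R1), every member has product at most $-1$ with some other, so $\sigma_O\cdot\sigma_O\leq0$. Then $z\cdot\sigma_O$ does not change sign on hyperbolic space, and the inequality is redundant. So we need only consider orbits of mutually orthogonal facets, for which $\sigma_O\cdot\sigma_O=|O|$.

Let $O$ and $O'$ be two such orbits with $\sigma_O\cdot\sigma_{O'}\neq0$. Every member of either orbit has product at most $-1$ with some member of the other. Hence
\[
-\sigma_O\cdot\sigma_{O'}\geq\max(|O|,|O'|)\geq\sqrt{|O|\,|O'|},
\]
and the corresponding hyperplanes do not meet. Thus the slice is right-angled.

On $U$, the reflection in $\sigma_O$ agrees with the product of the commuting reflections in the members of $O$. It therefore preserves $U\cap\Z^{k,1}$. The reflection group of the slice is a lattice contained in the orthogonal group of $U\cap\Z^{k,1}$, so it has finite index.
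\end{proof}

\begin{proof}[Proof of Theorem~\ref{Classes}]
Suppose that $n\geq6$. By Propositions~\ref{Polygon} and~\ref{Quadrilateral}, $\Pi$ is the triangle, so $V$ is given by \eqref{TriForm}. By Corollary~\ref{Triangle} we have $n\leq8$, and up to order $(m_1,\dots,m_N)$ is one of the following:
\[
\begin{array}{c|l}
n=8&(1,1,1,1,1,1)\\
n=7&(1,1,1,1,1),\ (1,1,1,1,2)\\
n=6&(1,1,1,1),\ (1,1,1,2),\ (1,1,1,3),\ (1,1,2,2)
\end{array}
\]
For $n=7$ and $8$ these give the stated forms. For $n=6$, \eqref{Isos} shows that $V\cong\form{-1,1}\oplus\form{1,1,1,1,m}$ with $m\in\{1,2,3\}$. Multiplying by $m$ and using \eqref{Isos} again, we see that $V$ is similar to $q_{6,1}$.

Suppose that $n=5$. If $\Pi$ is the triangle, then at most one $m_j$ equals $3$, by Corollary~\ref{Triangle}. Together with Proposition~\ref{Quadrilateral}, this shows that in both cases $V$ is the sum of $\form{-1,1}$, three terms equal to $\form1$ or $\form2$, and a term $\form m$ with $m\in\{1,2,3,6\}$. By \eqref{Isos}, $V$ is isometric to
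\[
\form{-1,1}\oplus\form{1,1,1,m}\qquad\text{or}\qquad\form{-1,1}\oplus\form{1,1,2,m}.
\]
Multiplying the second form by $2$ turns it into $\form{-1,1}\oplus\form{1,1,1,2m}$. So $V$ is similar to $q_{5,d}$ with $d\in\{1,2,3,6\}$.

Finally, for $n=5$ and $7$ the forms have an even number of variables. Their determinants $-d$, modulo squares, are then similarity invariants, so the listed classes are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Seed}]
The first statement is Proposition~\ref{Slice}. By the same proposition, seven of the eight listed polytopes have the forms $q_{n,d}$ of Theorem~\ref{Classes} with $d\neq6$. The eighth, $\cS(1,1,1,2,3)$, has the form $\form{-1,1}\oplus\form{1,1,2,3}$, which we have just seen is similar to $q_{5,6}$. Now apply Theorem~\ref{Classes}.
\end{proof}

\section{Further Directions}

\begin{enumerate}
\item We have not answered Question~\ref{Main} in dimension $4$. There the farthest polygon has only two wings, so \eqref{Budget} weakens to $\kappa>2\lambda^2$. The proof of Proposition~\ref{Polygon} then also allows ideal triangles and compact pentagons. The list of polygons is still finite, but more classes would have to be treated as in Section~\ref{Stubborn}.

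\item The classification in \cite{ADFKW} comes with a tiling of every polyhedron in a class by a single seed. Our theorems determine only the commensurability classes. Is every arithmetic right-angled polytope of dimension $5$, $6$ or $7$ tiled by slices of $\cP^8$?

\item Inequalities \eqref{Wing}, \eqref{Budget} and \eqref{ca}, Proposition~\ref{Polygon}, and the bound in Proposition~\ref{Sum} do not use arithmeticity. It would be interesting to know how much they restrict non-arithmetic polytopes. For example, is every right-angled $7$-polytope glued from copies of $\cP^7$ and $\cS(1,1,1,1,1,1,2)$?
\end{enumerate}

\end{document}
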